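\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}

\newcommand{\diag}{\mathrm{diag}}
\newcommand{\GL}{\mathrm{GL}}

\title[Stable Rank One for Diagonal ASH Algebras]{A Short Proof of Stable Rank One for Diagonally Constructed ASH Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Lutley's theorem that simple inductive limits of diagonal subhomogeneous algebras along diagonal maps have stable rank one. Jacobson's lemma shows that in a simple finite $C^*$-algebra it is enough to approximate by invertible elements up to an error that is small in the sense of Cuntz, and a weighted shift supplies such approximations. The same argument applies directly to the crossed product by a minimal homeomorphism of a compact Hausdorff space.
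\end{abstract}
\maketitle

A homomorphism between algebras of matrix-valued functions is called diagonal when each value of the image of $f$ is a block diagonal matrix whose blocks are values of $f$. Elliott, Ho, and Toms \cite{eht} proved that simple unital AH algebras built from such maps have stable rank one, which means that their invertible elements are dense. Lutley \cite{lutley} extended this to limits of diagonal subhomogeneous (DSH) algebras, and used work of Archey and Phillips \cite{archey} to deduce stable rank one for crossed products by minimal homeomorphisms. An expanded account was given by Alboiu and Lutley \cite{alboiu}. Li and Niu \cite{liniu} treated free minimal actions of $\mathbb{Z}^d$, and Bell, Geffen, and Kerr \cite{bgk} gave a streamlined argument for those crossed products. These proofs follow a strategy of R\o rdam \cite{rordam1}: perturb a non-invertible element to a zero divisor, then build unitaries that rotate it into a nilpotent element. In a DSH algebra the second step is most of the work. Paths of permutation matrices have to collect scattered zero rows and columns while respecting the gluing conditions and keeping the matrix close to its diagonal.

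Here we prove Lutley's theorem without that step. If $a$ is a band matrix and $s$ is a weighted shift, then for large enough $R$ the first term in
\[
a=s^R(s^{*R}a)+(1-s^Rs^{*R})a
\]
is a product of two nilpotents. The second term is small in the sense of Cuntz when the weights of $s$ rarely differ from $1$. A few lines of algebra (Lemma~\ref{corner}) show that such an error can be ignored. Products of two nilpotents were used to approximate by invertibles by Robert \cite{robert}. The idea of absorbing a Cuntz-small error into the annihilator of a zero divisor appears in \cite{archey}, \cite{fll}, and \cite{fulin}, under further hypotheses such as approximate centrality or strict comparison. What we believe to be new is Lemma~\ref{corner}, which needs no such hypothesis, and the proof that results from it. We use no result of \cite{lutley} or \cite{alboiu}, and we assume neither that the spaces are metrizable nor that the connecting maps are injective.

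Section 1 recalls the definitions. Section 2 reduces stable rank one to approximation up to small errors. Section 3 constructs the shift, and section 4 extracts what we need from simplicity. Section 5 contains the main theorem and the application to crossed products, for which orbit-breaking subalgebras are no longer needed.

\section{Diagonal Subhomogeneous Algebras}

The following definitions are those of \cite{lutley}.

\begin{dfn}
Let $X_1,\ldots,X_l$ be compact Hausdorff spaces with closed subsets $Y_i\subseteq X_i$, where $Y_1=\varnothing$, and let $n_1,\ldots,n_l$ be positive integers. Put $B^{(1)}=C(X_1,M_{n_1})$, and for $1<i\leq l$ put
\[
B^{(i)}=\{(f,h)\in B^{(i-1)}\oplus C(X_i,M_{n_i}) : h|_{Y_i}=\psi_i(f)\},
\]
where $\psi_i:B^{(i-1)}\to C(Y_i,M_{n_i})$ is a homomorphism. Suppose that each $y\in Y_i$ comes with points $x_1,\ldots,x_t\in X_1\sqcup\cdots\sqcup X_{i-1}$ such that $\psi_i(f)(y)=\diag(f(x_1),\ldots,f(x_t))$ for all $f\in B^{(i-1)}$. Then $B=B^{(l)}$ is called a \emph{DSH algebra}.
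\end{dfn}

We write $X(B)$ for the compact space $X_1\sqcup\cdots\sqcup X_l$, and we call $n(x)=n_i$ the \emph{size} of a point $x\in X_i$. Thus $B$ consists of the continuous functions $x\mapsto f(x)\in M_{n(x)}$ on $X(B)$ such that
\begin{equation}\label{glue}
f(y)=\diag(f(x_1),\ldots,f(x_t))
\end{equation}
at each point $y$ of each $Y_i$.

\begin{dfn}
A homomorphism $\phi:B\to C$ of DSH algebras is \emph{diagonal} if each $x\in X(C)$ comes with points $x_1,\ldots,x_t\in X(B)$ such that $\phi(f)(x)=\diag(f(x_1),\ldots,f(x_t))$ for all $f\in B$.
\end{dfn}

Diagonal maps are unital and are closed under composition. We call $f\in B$ \emph{diagonal} if all its values are diagonal matrices, and we say that $f$ has \emph{radius at most $R$} if $f(x)_{k,k'}=0$ whenever $|k-k'|\geq R$. Diagonal maps preserve both properties, and every element of $B$ has radius at most the largest size in $B$.

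Let $A=\lim(A_j,\phi_j)$ be a limit of DSH algebras with diagonal maps. We use one letter for an element of $A_j$ and for its images at later stages, and we write $\iota$ for the canonical map from any stage into $A$. The algebra $A$ is unital. It is also finite, that is, its one-sided invertible elements are invertible. Indeed, if $ba=1$ in $A$, then at some stage there are $a',b'$ with $\|b'a'-1\|<1$ and $\|\iota(b')a-1\|<1$. The first inequality makes every matrix $b'(x)$ invertible, so $b'$ is invertible, and the second then makes $a$ invertible.

\section{Invertibility up to Small Errors}

Let $A$ be a unital $C^*$-algebra, and let $G(A)$ be the closure of its group $\GL(A)$ of invertible elements. The set $G(A)$ is closed under multiplication. It contains every positive and every nilpotent element $b$, since $b+\epsilon$ is then invertible for all $\epsilon>0$.

We write $AdA$ for the set of products $\{\alpha d\beta:\alpha,\beta\in A\}$, \emph{not} for its linear span. Cuntz's relation $b\precsim d$ means that $b$ lies in the closure of $AdA$. It is transitive. We use two standard facts about positive elements $p,q$ \cite[Section 2]{rordam2}: if $p\leq q$ then $p\precsim q$, and if $\|p-q\|<\epsilon$ then $(p-\epsilon)_+\precsim q$.

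We also use Jacobson's lemma: if $1+\alpha\beta$ is invertible, then $1+\beta\alpha$ is invertible, with inverse $1-\beta(1+\alpha\beta)^{-1}\alpha$.

\begin{lemma}\label{corner}
Let $d,e,g\in A$ be positive, with $eg=e$ and $gd=0$. If $\GL(A)+Ad^2A$ is dense in $A$, then $eae\in G(A)$ for every $a\in A$.
\end{lemma}

\begin{proof}
Note that $ge=e$ and $dg=ed=de=0$. Put $b=a-1$ and let $0<\epsilon<1$. Applying the hypothesis to $1+bg^2$, we find $\alpha\in Ad$, $\beta\in dA$, and $r\in A$ with $\|r\|<\epsilon$ such that $1+r+bg^2-\alpha\beta$ is invertible. Since $\alpha g=g\beta=0$,
\[
bg^2-\alpha\beta=(bg-\alpha)(g+\beta).
\]
Multiplying on the left by $t=(1+r)^{-1}$, we see that $1+t(bg-\alpha)(g+\beta)$ is invertible. By Jacobson's lemma, so is
\[
z=1+(g+\beta)\,t\,(bg-\alpha).
\]
Now $e(g+\beta)=e$ and $(bg-\alpha)e=be$. Hence $e(1+tb)e=eze$, and this lies in $G(A)$ because $e$ and $z$ do. As $\epsilon\to0$ we have $t\to1$, so $e(1+tb)e\to eae$.
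\end{proof}

The elements $\alpha$ and $\beta$ do not appear in $e(1+tb)e$, so no control of their norms is required. The next lemma is a form of R\o rdam's reduction to zero divisors \cite[Section 3]{rordam1}. We prove it using Kadison's transitivity theorem \cite[Theorem 5.4.5]{kr}: in an irreducible representation of a unital $C^*$-algebra, any unit vector can be carried to any other by a unitary of the algebra.

\begin{lemma}\label{zero}
Let $A$ be simple and finite, let $a\in A$ be non-invertible, and let $\epsilon>0$. There are a unitary $u\in A$ and positive elements $d,e,g\in A$ such that $d\neq0$, $eg=e$, $gd=0$, and $\|ua-e(ua)e\|\leq4\epsilon$.
\end{lemma}

\begin{proof}
Represent $A$ irreducibly, and hence faithfully, on a Hilbert space. By finiteness neither $a^*a$ nor $aa^*$ is invertible, so there are unit vectors $\xi,\eta$ with $\|a\xi\|<\epsilon$ and $\|a^*\eta\|<\epsilon$. Choose a unitary $u\in A$ with $u\eta=\xi$, and put $b=ua$ and $h=b^*b+bb^*$. Then
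\[
\langle h\xi,\xi\rangle=\|a\xi\|^2+\|a^*\eta\|^2<2\epsilon^2,
\]
so $d=(2\epsilon^2-h)_+$ is non-zero. For $k=2,3$, let $f_k:[0,\infty)\to[0,1]$ be continuous, equal to $0$ on $[0,k\epsilon^2]$, and equal to $1$ on $[(k+1)\epsilon^2,\infty)$. Put $g=f_2(h)$ and $e=f_3(h)$. Then $gd=0$, $eg=e$, and $\|(1-e)h(1-e)\|\leq4\epsilon^2$. Since $h$ dominates $b^*b$ and $bb^*$, both $b(1-e)$ and $(1-e)b$ have norm at most $2\epsilon$. Finally, $b-ebe=(1-e)b+eb(1-e)$.
\end{proof}

\begin{theorem}\label{criterion}
Let $A$ be a simple finite unital $C^*$-algebra. If $\GL(A)+AdA$ is dense in $A$ for every non-zero positive $d\in A$, then $A$ has stable rank one.
\end{theorem}

\begin{proof}
Let $a$ be non-invertible, let $\epsilon>0$, and take $u,d,e,g$ from Lemma~\ref{zero}. The hypothesis applies to $d^2$, so $e(ua)e\in G(A)$ by Lemma~\ref{corner}. Thus $a$ is within $4\epsilon$ of $u^*e(ua)e\in G(A)$.
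\end{proof}

\section{Shifts in DSH Algebras}

Let $J$ be either $\{1,\ldots,n\}$ or $\mathbb{Z}$. We denote the standard basis of $\ell^2(J)$ by $(\xi_k)$, the matrix units by $E_{k,k'}$, and the entries of a diagonal operator $w$ by $w_k$.

\begin{dfn}
A diagonal operator $w$ on $\ell^2(J)$ with entries in $[0,1]$ is \emph{$N$-sparse} if the intervals $\{k,\ldots,k+N-1\}$ for which $w_k>0$ are pairwise disjoint subsets of $J$. If also $s$ is a bounded operator with $s^r\xi_k=\xi_{k+r}$ whenever $w_k>0$ and $0\leq r<N$, then we call $(s,w)$ an \emph{$N$-tower}.
\end{dfn}

The element $w$ in the next lemma is a simple case of the indicator functions of \cite[Lemma 3.2]{lutley}.

\begin{lemma}\label{shift}
Let $B$ be a DSH algebra in which all sizes are at least $N$. There are $s,w\in B$ such that, for every $x\in X(B)$, the pair $(s(x),w(x))$ is an $N$-tower and $s(x)$ is supported on the first subdiagonal. Moreover,
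\begin{equation}\label{telescope}
1-s^Rs^{*R}=\sum_{r=0}^{R-1}s^rws^{*r}\qquad\text{for all }R\geq1.
\end{equation}
\end{lemma}

\begin{proof}
We construct $w$ on $X_1,\ldots,X_l$ in turn, so that every value is $N$-sparse with first entry $1$. This property passes to block diagonal sums. So once $w$ has been defined as an element of $B^{(i-1)}$, the continuous function on $Y_i$ prescribed by \eqref{glue} has the property too. (For $i=1$ nothing is prescribed.) By Tietze's theorem its diagonal entries extend to continuous functions $h_1,\ldots,h_{n_i}:X_i\to[0,1]$. We may take $h_1=1$, and $h_k=0$ whenever $2\leq k\leq N$ or $k>n_i-N+1$, since these are the values on $Y_i$. On $X_i$, put
\[
w_k=\Big(h_k-\sum_{0<|k'-k|<N}h_{k'}\Big)_+ .
\]
Sparseness on $Y_i$ gives $w_k=h_k$ there. On all of $X_i$ we have $w_1=1$, and $w_k=0$ for $k>n_i-N+1$. If $0<|k-k'|<N$, then $w_k$ and $w_{k'}$ cannot both be positive at a point, since that would give $h_k>h_{k'}>h_k$. This completes the induction.

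Now define
\[
s(x)=\sum_{k=2}^{n(x)}(1-w_k(x))^{1/2}E_{k,k-1}.
\]
At $y\in Y_i$, each block $w(x_1),\ldots,w(x_t)$ of $w(y)$ begins with the entry $1$, so the entries of $s(y)$ that would link adjacent blocks vanish. Hence $s$ satisfies \eqref{glue} and lies in $B$. If $w_k(x)>0$, then the next $N-1$ entries of $w(x)$ are zero, so $(s(x),w(x))$ is an $N$-tower. Finally, $w=1-ss^*$, so the sum in \eqref{telescope} telescopes.
\end{proof}

\begin{lemma}\label{compare}
Let $(s,w)$ be an $RM$-tower on $\ell^2(J)$, and let $c$ be a bounded positive diagonal operator in which any $M$ consecutive diagonal entries have sum at least $1$. Then
\[
\sum_{r=0}^{R-1}s^rws^{*r}\leq v^*cv,\qquad\text{where}\quad v=\sum_{r=0}^{R-1}\sum_{q=0}^{M-1}s^{rM+q}w^{1/2}s^{*r}.
\]
\end{lemma}

\begin{proof}
Let $k$ range over the indices with $w_k>0$, and let $0\leq r<R$ and $0\leq q<M$. The tower property gives
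\[
\sum_r s^rws^{*r}=\sum_{k,r}w_kE_{k+r,k+r},\qquad v=\sum_{k,r,q}w_k^{1/2}E_{k+rM+q,\,k+r}.
\]
Distinct triples $(k,r,q)$ have distinct row indices $k+rM+q$. Since $c$ is diagonal, it follows that
\[
v^*cv=\sum_{k,r}w_k\Big(\sum_q c_{k+rM+q}\Big)E_{k+r,k+r},
\]
and each inner sum is at least $1$.
\end{proof}

\section{Spectral Considerations}

In this section $A=\lim(A_j,\phi_j)$ is a simple infinite dimensional limit of DSH algebras with diagonal maps. The first lemma is standard; compare \cite[Theorem 4.1]{lutley}.

\begin{lemma}\label{simple}
Let $f\in A_j$ with $\iota(f)\neq0$, and let $N\in\mathbb{N}$. For all sufficiently large $m$, every $x\in X(A_m)$ satisfies $f(x)\neq0$ and $n(x)\geq N$.
\end{lemma}

\begin{proof}
Since $A$ is simple and unital, $1$ is a finite sum of elements of $A\iota(f)A$. So for all large $m$ there is a finite sum with $\|1-\sum_k\alpha_kf\beta_k\|<1$ in $A_m$, and $f$ cannot vanish at any point of $X(A_m)$.

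An infinite dimensional $C^*$-algebra contains a self-adjoint element with infinite spectrum. Approximating one, we find a self-adjoint $h$ at some stage such that the spectrum of $\iota(h)$ has at least $N$ points. Functional calculus on $h$ gives $N$ pairwise orthogonal positive elements at that stage with non-zero images in $A$. By the first paragraph they are all non-zero at every $x\in X(A_m)$ for large $m$, which forces $n(x)\geq N$.
\end{proof}

\begin{lemma}\label{diagonal}
Let $d\in A$ be positive and non-zero. There are $j,M\in\mathbb{N}$ and a positive diagonal $c\in A_j$ with $\iota(c)\precsim d$ such that, for all $m\geq j$ and $x\in X(A_m)$, any $M$ consecutive diagonal entries of $c(x)$ have sum at least $1$.
\end{lemma}

\begin{proof}
Choose a positive $b$ at some stage with $\|\iota(b)-d\|<\|d\|/2$, and put $f=(b-\|d\|/2)_+$. Then $0\neq\iota(f)\precsim d$. Choose $R$ so that $f$ has radius at most $R$. By Lemma~\ref{simple} we may pass to a stage in which all sizes are at least $R$, and there we take $s,w$ from Lemma~\ref{shift} with $N=R$. As $s$ is nilpotent, \eqref{telescope} expresses $1$ as a finite sum of terms $s^rws^{*r}$. Hence $\iota(f^{1/2}s^rw)\neq0$ for some $r$. The positive element
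\[
c=ws^{*r}fs^rw
\]
therefore satisfies $0\neq\iota(c)\precsim d$. The $(k,k')$ entry of $c(x)$ is a multiple of $w_k(x)w_{k'}(x)f(x)_{k+r,k'+r}$, where entries with an index out of range are read as zero. This vanishes for $0<|k-k'|<R$ because $w(x)$ is sparse, and for $|k-k'|\geq R$ because $f$ has radius at most $R$. So $c$ is diagonal.

By Lemma~\ref{simple}, there is a stage $A_j$ at which $c$ vanishes nowhere. By compactness we may rescale $c$ so that $\mathrm{Tr}(c(x))\geq1$ for all $x\in X(A_j)$. Let $M$ be twice the largest size in $A_j$. At any later stage, each value of $c$ is a block diagonal sum of these matrices, and any $M$ consecutive diagonal positions contain an entire block.
\end{proof}

\section{The Main Theorem}

\begin{theorem}\label{main}
Every simple inductive limit $A=\lim(A_j,\phi_j)$ of DSH algebras with diagonal maps has stable rank one.
\end{theorem}

\begin{proof}
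Finite dimensional algebras have stable rank one, so assume that $A$ is infinite dimensional. We saw in section 1 that $A$ is finite. Let $d\in A$ be positive and non-zero, and let $a$ belong to some stage. By Theorem~\ref{criterion}, it suffices to show that $\iota(a)$ lies in the closure of $\GL(A)+AdA$.

Choose $R$ so that $a$ has radius at most $R$, and take $c$ and $M$ from Lemma~\ref{diagonal}. By Lemma~\ref{simple}, we may regard $a$ and $c$ as elements of a stage $A_m$ in which all sizes are at least $RM$. Take $s,w\in A_m$ from Lemma~\ref{shift} with $N=RM$, and put $p=1-s^Rs^{*R}$, so that
\[
a=s^R(s^{*R}a)+pa.
\]
The values of $s^R$ are strictly lower triangular. The $(k,k')$ entry of $(s^{*R}a)(x)$ is a multiple of $a(x)_{k+R,k'}$, which is zero for $k'\leq k$, so the values of $s^{*R}a$ are strictly upper triangular. Both elements are nilpotent, and hence $\iota(s^Rs^{*R}a)\in G(A)$.

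The formula in Lemma~\ref{compare} defines an element $v\in A_m$. Using \eqref{telescope} and applying that lemma at each point, we get $0\leq p\leq v^*cv$. Therefore $\iota(pa)\precsim\iota(p)\precsim\iota(c)\precsim d$, and $\iota(a)\in G(A)+\overline{AdA}$, as required.
\end{proof}

In a crossed product the shift is already given, so the same method applies without an inductive limit.

\begin{cor}
If $\sigma$ is a minimal homeomorphism of a compact Hausdorff space $X$, then $A=C^*(\mathbb{Z},X,\sigma)$ has stable rank one.
\end{cor}

\begin{proof}
If $X$ has $n<\infty$ points, then $A\cong C(\mathbb{T},M_n)$, which is well known to have stable rank one. Suppose that $X$ is infinite. Then $\sigma$ has no periodic points, and $A$ is simple \cite{as}. Let $E:A\to C(X)$ be the canonical faithful conditional expectation. Integrating $E$ against an invariant probability measure gives a trace on $A$, faithful by simplicity, so $A$ is finite. We verify the hypothesis of Theorem~\ref{criterion}.

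Let $u$ be the canonical unitary, with $ufu^*=f\circ\sigma^{-1}$. Fix $x\in X$ and represent $A$ faithfully on $\ell^2(\mathbb{Z})$ by $u\xi_k=\xi_{k+1}$ and $f\xi_k=f(\sigma^k(x))\xi_k$ for $f\in C(X)$. The polynomials $\sum_{|k|<R}f_ku^k$ with $f_k\in C(X)$ and $R\in\mathbb{N}$ are dense in $A$. For any $N$, each point of $X$ has a neighbourhood $V$ with $V\cap\sigma^k(V)=\varnothing$ for $0<|k|<N$. So there is an $N$-sparse function in $C(X,[0,1])$ equal to $1$ near any given point.

Let $d\in A$ be positive and non-zero, scaled so that $E(d)(y)=1$ for some $y\in X$. Choose a positive polynomial $f$ with $\|f-d\|<1/2$. If $b\in C(X,[0,1])$ is sufficiently sparse and $b(y)=1$, then $bfb=b^2E(f)$ lies in $C(X)$ and exceeds $1/2$ at $y$. Thus $c=(bfb-1/2)_+$ is a non-zero element of $C(X)$ with $c\precsim bdb\precsim d$. By minimality and compactness, we may choose $M$ and rescale $c$ so that $\sum_{q=0}^{M-1}c\circ\sigma^q\geq1$.

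Now let $a=\sum_{|k|<R}f_ku^k$. Choose a $2RM$-sparse $w\in C(X,[0,1])$ equal to $1$ on a non-empty open set, and put $p=\sum_{r=0}^{2R-1}u^rwu^{*r}$. Then $(u,w)$ is a $2RM$-tower, so $p\precsim c\precsim d$ by Lemma~\ref{compare}. The element $t=(1-p)au^R$ sends each $\xi_k$ into the span of $\xi_{k+1},\ldots,\xi_{k+2R-1}$. Whenever $w_k=1$, the rows $k,\ldots,k+2R-1$ of $t$ vanish, and by minimality there is $D$ such that any $D$ consecutive integers include such a $k$. Each application of $t$ increases the index, and none can enter or jump over one of these runs of $2R$ zero rows. Hence $t^D=0$, and $a=tu^{*R}+pa$ lies in $G(A)+\overline{AdA}$.
\end{proof}

\end{document}
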